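\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\T}{\mathbf T}
\newcommand{\w}{\widehat}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of Leibniz-type rules for bilinear multipliers]
{A short proof of smoothing estimates and Leibniz-type rules for bilinear multipliers in Lebesgue and mixed Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B20; Secondary: 42B15, 42B25}
\keywords{Bilinear multipliers, Leibniz rule, paraproducts, maximal function, mixed Lebesgue spaces}

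\begin{abstract}
We give a short proof of the Leibniz-type rules of Hart, Torres and Wu for bilinear multipliers of limited regularity, in Lebesgue and mixed Lebesgue spaces and for their whole range of parameters. A one-line identity bounds a paraproduct pointwise by a maximal function times an average of Littlewood--Paley sums. The estimates then follow from the classical maximal and square function inequalities, with no use of Hardy spaces or of any bilinear multiplier theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $D^s$ be the Fourier multiplier operator on $\R^n$ with symbol $|\xi|^s$. The Riesz potential $I_\nu=D^{-\nu}$ gains $\nu$ derivatives simply because symbols multiply: $D^sI_\nu f=D^{s-\nu}f$. For a bilinear multiplier
$$
\T_m(f,g)(x)=(2\pi)^{-2n}\int_{\R^{2n}}m(\xi,\eta)\,\w f(\xi)\,\w g(\eta)\,e^{ix\cdot(\xi+\eta)}\,d\xi\, d\eta
$$
there is no such identity, since $D^s$ now acts on the frequency $\xi+\eta$. Hart, Torres and Wu \cite{HTW} proved that an inequality remains. If $m$ has order $-\nu$, with $0\le\nu<2n$, and has $r>n/2$ derivatives in $L^2$ in each variable, then
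\begin{equation}\label{goal}
\|D^s\T_m(f,g)\|_{L^p}\lesssim\|D^{s-\nu}f\|_{L^{p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_1}}\|D^{s-\nu}g\|_{L^{p_2}}.
\end{equation}
Here $\max(1,n/r)<p_1,p_2<\infty$, $1/p=1/p_1+1/p_2$, and either $s>\max(0,n/p-n)$ or $s$ is a positive even integer. They also proved the analogue in the mixed spaces $L^pL^q$, where both $p$ and $q$ may be below one. Our purpose is to prove both theorems by a short and direct argument.

We first recall how such estimates have been obtained. For $m=1$, \eqref{goal} is the fractional Leibniz rule of Kato--Ponce \cite{KP} and Christ--Weinstein \cite{CW}. It was extended to $p\le1$ by Muscalu--Schlag \cite{MS} and Grafakos--Oh \cite{GO}, and to mixed norms with $p,q>1$ by Torres--Ward \cite{TW}. The proof in \cite{HTW} follows \cite{GO}. The terms in which one frequency dominates are handled by the multiplier theorem of Miyachi--Tomita \cite{MT}, which continues the work of Coifman--Meyer \cite{CM} and Tomita \cite{To}. The remaining term is expanded in a Fourier series and summed by means of logarithmic bounds for translated square functions. For mixed norms the multiplier theorem has to be proved again. This requires the embedding of a mixed Hardy space into $L^pL^q$, which is established in the appendix of \cite{HTW} through the $\varphi$-transform and a decomposition into level sets. Benea--Muscalu \cite{BM} later proved more general square function inequalities of this kind.

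Naibo--Thomson \cite{NT} found a more direct route for smooth symbols and $s>\max(0,n/p-n)$, based on Nikol'skij representations of Triebel--Lizorkin spaces; see also \cite{YLW,HN} for related extensions. It avoids the translated square functions, but for $p\le1$ it reaches $L^p$ through the Littlewood--Paley characterization of $H^p$. The commutator method of Bourgain--Li \cite{BL}, developed by Oh--Wu \cite{OW} and Benea--Zhai \cite{BZ}, works one scale at a time and even reaches endpoint exponents. Its application to smoothing multipliers in \cite{BZ} is made under a different hypothesis, which requires $m$ to be continuously differentiable away from the origin.

The main difficulty in \eqref{goal} is to estimate a sum
$$
\sum_kH_{(k)}*(b_kh_k),\qquad H_{(k)}(x)=2^{kn}H(2^kx),\quad \int H=0,
$$
in which $\{h_k\}\in L^{p_1}(\ell^2)$ and the $b_k>0$ are dominated by a maximal function $b\in L^{p_2}$. For $p>1$ one argues by duality, which is not available for $p<1$. Our observation is that $b$ can be taken out of the sum. We arrange that $H$ has compact support, so that $b_k(y)\le b(x)$ wherever $H_{(k)}(x-y)\neq0$. Then we separate $x$ from $y$ by applying the identity
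\begin{equation}\label{cauchy}
\lambda=\int_\R\lambda^{i\tau}\,d\mu(\tau)\quad(0<\lambda\le1),\qquad d\mu(\tau)=\frac{d\tau}{\pi(1+\tau^2)},
\end{equation}
to $\lambda=b_k(y)/b(x)$. What is left is an average of the sums $\sum_kH_{(k)}*(b_k^{i\tau}h_k)$. These are measured in the Banach space $L^{p_1}$, where the unimodular factors $b_k^{i\tau}$ do no harm. The size of $p$ plays no role in this step, and neither does the presence of a mixed norm.

Potapov--Sukochev \cite{PS} used a representation of a quotient by imaginary powers, like \eqref{cauchy}, to estimate Schur multipliers. Dividing by a maximal function in order to change exponents is an old idea for martingales \cite{Ga} and tent spaces \cite{CMS,CV}. We have not seen the two combined as in Lemma \ref{separate} below. Our other two lemmas are variants of known estimates, and we include their proofs. Apart from elementary inequalities, we quote only the Fefferman--Stein and Littlewood--Paley inequalities for exponents larger than one.

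Section 2 fixes the notation and states these two inequalities. Section 3 proves \eqref{goal} as Theorem \ref{lebesgue}. In Section 4 the same proof gives the mixed-norm result, Theorem \ref{mixed}.

\section{Function spaces}

We write $\w f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, $\jp{x}=1+|x|$ and $K_{(k)}(x)=2^{kn}K(2^kx)$. For $f\in\Sch(\R^n)$ and $a\le-n$, $D^af$ is understood modulo polynomials. All we use about $D^af$, for any $a$, is that its Fourier transform equals $|\xi|^a\w f$ away from the origin. The product Sobolev space $W^{(r,r),2}(\R^{2n})$ is normed by
$$
\|\sigma\|_{W^{(r,r),2}}=\big\|\jp{y}^r\jp{z}^r\,\w\sigma(y,z)\big\|_{L^2(\R^{2n})}.
$$
For $n\ge2$ and $0<p,q<\infty$, the mixed Lebesgue space $L^pL^q$ on $\R^n=\R\times\R^{n-1}$ is given by
$$
\|f\|_{L^pL^q}=\Big(\int_\R\Big(\int_{\R^{n-1}}|f(x_1,x')|^q\,dx'\Big)^{p/q}dx_1\Big)^{1/p}.
$$
Thus, for mixed norms, our $n$ is the $n+1$ of \cite{HTW}. H\"older's inequality and Fatou's lemma hold in these spaces by iteration. If $1<p,q<\infty$, then $L^pL^q$ is a Banach space with dual $L^{p'}L^{q'}$ \cite{BP}.

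Let $M$ be the Hardy--Littlewood maximal operator and $M_th=(M|h|^t)^{1/t}$. Let $Y$ be $L^pL^q$, or $L^p$ with the convention $q=p$. The Fefferman--Stein inequality states that, for $0<u<\infty$ and $0<t<\min(p,q,u)$,
\begin{equation}\label{FS}
\Big\|\Big(\sum_k(M_th_k)^u\Big)^{1/u}\Big\|_Y\lesssim\Big\|\Big(\sum_k|h_k|^u\Big)^{1/u}\Big\|_Y.
\end{equation}
This is the case $t=1$ applied to $|h_k|^t$, for which see \cite{FS} and, for mixed norms, \cite{Fe,Ku}. The Littlewood--Paley inequality states that, for $1<p,q<\infty$ and $K\in\Sch(\R^n)$ with $\int K=0$,
\begin{equation}\label{LP}
\Big\|\Big(\sum_{k\in\Z}|K_{(k)}*h|^2\Big)^{1/2}\Big\|_Y\lesssim\|h\|_Y;
\end{equation}
see \cite{BCP}, whose theorem on vector-valued singular integrals covers mixed norms. By duality, under the same assumptions, every finite family $\{h_k\}$ satisfies
\begin{equation}\label{LPdual}
\Big\|\sum_kK_{(k)}*h_k\Big\|_Y\lesssim\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_Y.
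\end{equation}

Fix $\phi\in\Sch(\R^n)$ such that $\w\phi$ has compact support and equals $1$ for $|\xi|\le5$. Put $\omega_x(y)=\jp{x-y}^{-1}$. Uniformly in $x$, we have
\begin{align}
\|\omega_x^N h\|_{L^t}&\lesssim M_th(x) &&(t>0,\ Nt>n),\label{major}\\
\|\omega_x^N(\phi*h)\|_{L^v}&\lesssim\|\omega_x^Nh\|_{L^u}&&(N\ge0,\ 1\le u\le v\le\infty).\label{young}
\end{align}
The first bound follows by summing over dyadic annuli centered at $x$. The second is Young's inequality, because $\omega_x(y)\le\jp{y-z}\,\omega_x(z)$ gives $\omega_x^N|\phi*h|\le(\jp{\cdot}^N|\phi|)*(\omega_x^N|h|)$.

\section{Bilinear multipliers on Lebesgue spaces}

Write $\zeta=(\xi,\eta)\in\R^{2n}$. Fix a smooth function $\Psi$ supported in $\{1/2\le|\zeta|\le2\}$ with $\sum_{k\in\Z}\Psi(2^{-k}\zeta)=1$ for $\zeta\ne0$. Given a symbol $m$, set
$$
m_k^\nu(\zeta)=2^{k\nu}m(2^k\zeta)\Psi(\zeta),\qquad A=\sup_{k\in\Z}\|m_k^\nu\|_{W^{(r,r),2}}.
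$$
The following is \cite[Theorem 3.3]{HTW}. We include $s=0$, since it needs no extra work.

\begin{theorem}\label{lebesgue}
Let $0\le\nu<2n$, $n/2<r\le n$ and $A<\infty$. Let $n/r<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. If $s\in\{0,2,4,\dots\}$ or $s>\max(0,n/p-n)$, then for all $f,g\in\Sch(\R^n)$,
$$
\|D^s\T_m(f,g)\|_{L^p}\lesssim A\big(\|D^{s-\nu}f\|_{L^{p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_1}}\|D^{s-\nu}g\|_{L^{p_2}}\big).
$$
\end{theorem}

For $m=|\zeta|^{-\nu}$, the function $m_k^\nu$ is smooth and independent of $k$, so we may take $r=n$. This gives the classical examples.

\begin{corollary}\label{examples}
Let $1<p_1,p_2<\infty$, with $p$ and $s$ as above. Then \eqref{goal} holds for the product $fg$, with $\nu=0$, and for the bilinear fractional integral with symbol $|\zeta|^{-\nu}$, $0<\nu<2n$.
\end{corollary}

The proof of the theorem uses three pointwise lemmas. The first is the new ingredient.

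\begin{lemma}\label{separate}
Let $H$ be a bounded function supported in the unit ball, and let $k$ range over a finite set. Let $h_k$ be bounded functions, and suppose that $0<b_k(y)\le b(x)<\infty$ whenever $|x-y|\le2^{-k}$. Then
$$
\Big|\sum_kH_{(k)}*(b_kh_k)(x)\Big|\le b(x)\int_\R\Big|\sum_kH_{(k)}*(b_k^{i\tau}h_k)(x)\Big|\,d\mu(\tau).
$$
\end{lemma}

\begin{proof}
The probability measure $\mu$ has Fourier transform $e^{-|u|}$, and taking $u=\log\lambda$ gives \eqref{cauchy}. Hence, whenever $H_{(k)}(x-y)\neq0$,
$$
b_k(y)=b(x)\int_\R b(x)^{-i\tau}\,b_k(y)^{i\tau}\,d\mu(\tau).
$$
Multiply by $H_{(k)}(x-y)h_k(y)$, integrate in $y$ and sum in $k$. The factor $b(x)^{-i\tau}$ has modulus one and depends on neither $y$ nor $k$, so Fubini's theorem gives the claim.
\end{proof}

The second lemma estimates a single scale. It is a variant of a lemma in \cite{FT,GMT}, with local averages in place of maximal functions. For $1\le l\le2$ with $rl>n$, define
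$$
P_kh(x)=\Big(2^{kn}\int_{\R^n}\jp{2^k(x-z)}^{-rl}|h(z)|^l\,dz\Big)^{1/l}.
$$
If $|x-y|\le2^{-k}$, then $\jp{2^k(x-z)}\le2\jp{2^k(y-z)}$. Together with \eqref{major}, rescaled, this shows that
\begin{equation}\label{slow}
P_kh(y)\le2^rP_kh(x)\le C_0M_lh(x)\qquad\text{for }|x-y|\le2^{-k}.
\end{equation}

\begin{lemma}\label{onescale}
Let $\beta\in C_c^\infty(\R^{2n})$, and let $\sigma\in W^{(r,r),2}$ be supported in $\{|\zeta|\le2\}$. Then, for $k\in\Z$ and $f,g\in\Sch(\R^n)$,
$$
|\T_{(\beta\sigma)(2^{-k}\cdot)}(f,g)|\lesssim_\beta\|\sigma\|_{W^{(r,r),2}}\,P_kf\cdot P_kg.
$$
\end{lemma}

\begin{proof}
By dilation we may take $k=0$. The kernel of $\T_{\beta\sigma}$ is $\kappa=\beta^\vee*\sigma^\vee$. The weight $\jp y^r\jp z^r$ is submultiplicative, so Young's inequality gives $\|\jp y^r\jp z^r\kappa\|_{L^2}\lesssim_\beta\|\sigma\|_{W^{(r,r),2}}$. By the support of $\sigma$ and the Cauchy--Schwarz inequality,
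\begin{align*}
|\T_{\beta\sigma}(f,g)(x)|&=\Big|\int_{\R^{2n}}\kappa(x-y,x-z)\,(\phi*f)(y)\,(\phi*g)(z)\,dy\,dz\Big|\\
&\lesssim_\beta\|\sigma\|_{W^{(r,r),2}}\,\|\omega_x^r(\phi*f)\|_{L^2}\,\|\omega_x^r(\phi*g)\|_{L^2}.
\end{align*}
By \eqref{young}, $\|\omega_x^r(\phi*f)\|_{L^2}\lesssim\|\omega_x^rf\|_{L^l}=P_0f(x)$, and likewise for $g$.
\end{proof}

The third lemma is a standard estimate for band-limited functions, going back to Peetre \cite{Pe} and Marschall \cite{Ma}. Estimates of this type were applied to Leibniz rules in \cite{NT}.

\begin{lemma}\label{tail}
Let $0<t<1$, $Nt>n$ and $|L(x)|\lesssim\jp x^{-N}$. If $w$ is bounded and $\w w$ is supported in $\{|\xi|\le3\cdot2^k\}$, then $|L_{(k)}*w|\lesssim M_tw$.
\end{lemma}

\begin{proof}
Again take $k=0$. Fix $x$ and let $h=\omega_x^Nw$, which is integrable. Since $w=\phi*w$, \eqref{young} gives $\|h\|_{L^\infty}\lesssim\|h\|_{L^1}$. Therefore
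$$
\|h\|_{L^1}\le\|h\|_{L^\infty}^{1-t}\|h\|_{L^t}^t\lesssim\|h\|_{L^1}^{1-t}\|h\|_{L^t}^t .
$$
It follows that $|L*w(x)|\lesssim\|h\|_{L^1}\lesssim\|h\|_{L^t}\lesssim M_tw(x)$, by \eqref{major}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lebesgue}]
Write $X=L^p$, $X_j=L^{p_j}$, $F=D^{s-\nu}f$ and $G=D^{s-\nu}g$. We may assume that $f,g\neq0$, $F\in X_1$ and $G\in X_2$.

\smallskip
\emph{Step 1: two kernels.}
Let $H$ be the Laplacian of a smooth, even, nonnegative function $\rho\not\equiv0$ supported in $\{|x|\le1/4\}$. Then $\int H=0$ and, as $5/4<\pi/2$,
$$
\w H(\xi)=-|\xi|^2\int\rho(x)\cos(x\cdot\xi)\,dx\neq0\qquad\text{for }0<|\xi|\le5 .
$$
Let $L=D^s\phi$. Then $|L(x)|\lesssim\jp x^{-N}$, where $N$ is arbitrary if $s\in\{0,2,4,\dots\}$, and $N=n+s$ otherwise. Indeed, in the first case $L\in\Sch$. In the second, $L(x)=\sum_{j\ge0}2^{-j(n+s)}\theta(2^{-j}x)$, where $\theta\in\Sch$ is given by $\w\theta(\xi)=|\xi|^s(\w\phi(\xi)-\w\phi(2\xi))$. The hypotheses therefore allow us to fix $N$, $t$ and $l$ with
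\begin{equation}\label{choice}
n/N<t<\min(1,p),\qquad 1\le n/r<l<\min(2,p_1,p_2).
\end{equation}

\smallskip
\emph{Step 2: the decomposition.}
At a point $\zeta\neq0$, at most one of $\xi$, $\eta$, $\xi+\eta$ vanishes. So there are smooth functions $\chi_1,\chi_2,\chi_3$, whose sum is $1$ on the support of $\Psi$, with compact supports in $\{|\zeta|<3\}$ on which, respectively,
$$
\xi\ne0\text{ and }\xi+\eta\neq0;\qquad\eta\ne0\text{ and }\xi+\eta\neq0;\qquad\xi\ne0\text{ and }\eta\neq0.
$$
Note that $|\xi+\eta|<5$ on these supports. Take $\w\psi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on a sufficiently large annulus. Dividing only by smooth functions that do not vanish on the support of $\chi_j$, we find $\beta_j\in C_c^\infty(\R^{2n})$ such that
\begin{align*}
|\xi+\eta|^s\chi_1&=\w H(\xi+\eta)\,\beta_1\,|\xi|^{s-\nu}\,\w\psi(\xi),\\
|\xi+\eta|^s\chi_2&=\w H(\xi+\eta)\,\beta_2\,|\eta|^{s-\nu}\,\w\psi(\eta),\\
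|\xi+\eta|^s\chi_3&=\w L(\xi+\eta)\,\beta_3\,|\xi|^{s-\nu}\,\w\psi(\xi)\,\w\psi(\eta).
\end{align*}
Insert these identities into
$$
|\xi+\eta|^sm(\zeta)=\sum_{j=1}^3\sum_{k\in\Z}2^{k(s-\nu)}\big(|\xi+\eta|^s\chi_j\,m_k^\nu\big)(2^{-k}\zeta).
$$
The factor $2^{k(s-\nu)}$ cancels against the dilation of $|\xi|^{s-\nu}$ or $|\eta|^{s-\nu}$. With $\Delta_kh=\psi_{(k)}*h$ and $\sigma_{j,k}=(\beta_jm_k^\nu)(2^{-k}\cdot)$, we obtain $D^s\T_m(f,g)=\Pi_1+\Pi_2+\Pi_3$, where
\begin{gather*}
\Pi_1=\sum_kH_{(k)}*\T_{\sigma_{1,k}}(\Delta_kF,g),\qquad
\Pi_2=\sum_kH_{(k)}*\T_{\sigma_{2,k}}(f,\Delta_kG),\\
\Pi_3=\sum_kL_{(k)}*\T_{\sigma_{3,k}}(\Delta_kF,\Delta_kg).
\end{gather*}
Since $r>n/2$, we have $|m_k^\nu|\lesssim\|\w{m_k^\nu}\|_{L^1}\lesssim A$. Hence $\sum_k2^{-k\nu}|m_k^\nu(2^{-k}\zeta)|\lesssim A|\zeta|^{-\nu}$, which is locally integrable because $\nu<2n$. Thus the three series converge absolutely at every point. By Fatou's lemma, it suffices to bound their finite partial sums uniformly, and we keep the same names for those.

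By \eqref{choice}, \eqref{FS} and \eqref{LP}, for $j=1,2$,
\begin{equation}\label{inputs}
\|M_lh\|_{X_j}+\Big\|\Big(\sum_k(M_l\Delta_kh)^2\Big)^{1/2}\Big\|_{X_j}\lesssim\|h\|_{X_j}.
\end{equation}

\smallskip
\emph{Step 3: the terms $\Pi_1$ and $\Pi_2$.}
Put $b_k=P_kg>0$ and $b=C_0M_lg$, and define $h_k$ by $\T_{\sigma_{1,k}}(\Delta_kF,g)=b_kh_k$. Lemma \ref{onescale} and \eqref{slow} give $|h_k|\lesssim A\,M_l\Delta_kF$, and \eqref{slow} shows that Lemma \ref{separate} applies. Using H\"older's inequality, Minkowski's inequality in $X_1$, \eqref{LPdual} and \eqref{inputs}, in this order, we get
\begin{align*}
\|\Pi_1\|_X&\le\|b\|_{X_2}\int_\R\Big\|\sum_kH_{(k)}*(b_k^{i\tau}h_k)\Big\|_{X_1}d\mu(\tau)\\
&\lesssim\|b\|_{X_2}\Big\|\Big(\sum_k|h_k|^2\Big)^{1/2}\Big\|_{X_1}
\lesssim A\,\|F\|_{X_1}\|g\|_{X_2}.
\end{align*}
Exchanging the roles of the two functions gives $\|\Pi_2\|_X\lesssim A\,\|f\|_{X_1}\|G\|_{X_2}$.

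\smallskip
\emph{Step 4: the term $\Pi_3$.}
The function $w_k=\T_{\sigma_{3,k}}(\Delta_kF,\Delta_kg)$ is bounded, and its Fourier transform is supported in $\{|\xi|\le3\cdot2^k\}$. Lemma \ref{tail} and \eqref{FS} with $u=1$ give
\begin{equation}\label{diagonal}
\|\Pi_3\|_X\lesssim\Big\|\sum_kM_tw_k\Big\|_X\lesssim\Big\|\sum_k|w_k|\Big\|_X .
\end{equation}
By Lemma \ref{onescale} and \eqref{slow}, $|w_k|\lesssim A\,(M_l\Delta_kF)(M_l\Delta_kg)$. The Cauchy--Schwarz inequality in $k$, H\"older's inequality and \eqref{inputs} now bound \eqref{diagonal} by a multiple of $A\,\|F\|_{X_1}\|g\|_{X_2}$. This completes the proof.
\end{proof}

\section{Bilinear multipliers on mixed Lebesgue spaces}

Now let $n\ge2$. The next result is \cite[Theorem 4.4]{HTW}. Its case $s=\nu=0$ is the mixed-norm multiplier theorem \cite[Theorem 4.3]{HTW}, which is here a consequence of the proof instead of an ingredient.

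\begin{theorem}\label{mixed}
Let $0\le\nu<2n$, $n/2<r\le n$ and $A<\infty$. Let $n/r<p_1,p_2,q_1,q_2<\infty$, $1/p=1/p_1+1/p_2$ and $1/q=1/q_1+1/q_2$. If $s\in\{0,2,4,\dots\}$ or $s>\max(0,n/p-n,n/q-n)$, then for all $f,g\in\Sch(\R^n)$,
\begin{multline*}
\|D^s\T_m(f,g)\|_{L^pL^q}\\
\lesssim A\big(\|D^{s-\nu}f\|_{L^{p_1}L^{q_1}}\|g\|_{L^{p_2}L^{q_2}}+\|f\|_{L^{p_1}L^{q_1}}\|D^{s-\nu}g\|_{L^{p_2}L^{q_2}}\big).
\end{multline*}
\end{theorem}

\begin{proof}
Take $X=L^pL^q$ and $X_j=L^{p_j}L^{q_j}$ in the proof of Theorem \ref{lebesgue}. The hypotheses allow us to replace \eqref{choice} by
$$
n/N<t<\min(1,p,q),\qquad 1\le n/r<l<\min(2,p_1,p_2,q_1,q_2).
$$
The three lemmas and the decomposition are pointwise statements, so they are unchanged. Besides H\"older's inequality, Fatou's lemma and the quasi-triangle inequality, the proof used two properties of the norms. In $X_1$ and $X_2$ it used Minkowski's inequality and \eqref{FS}--\eqref{LPdual}, with $M_l$ in \eqref{FS}; these hold because $p_j,q_j>l>1$. In $X$ it used \eqref{FS} for $M_t$ with $u=1$, which holds because $t<\min(1,p,q)$. Steps 3 and 4 therefore apply word for word.
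\end{proof}

As in Corollary \ref{examples}, the choice $r=n$ gives the mixed-norm estimates for the product and for the bilinear fractional integrals whenever $1<p_j,q_j<\infty$.

\begin{remark}
The terms $\Pi_1+\Pi_3$ and $\Pi_2$ were estimated separately. In both theorems, the two products on the right may therefore be formed with different admissible pairs of exponents.
\end{remark}

\begin{remark}
In \cite{HTW} the two theorems are deduced from a criterion, Theorems 3.1 and 4.2 there. It assumes that $|m(\zeta)|\lesssim|\zeta|^{-\nu}$ and that:
\begin{enumerate}
\item[(i)] $\T_{m\Phi}$ maps $X_1\times X_2$ to $X$ whenever $|\partial^\alpha\Phi(\zeta)|\lesssim_\alpha|\zeta|^{\nu-|\alpha|}$ for all $\alpha$;
\item[(ii)] $\{\T_{m\Phi^k}\}$ maps $X_1(\ell^2)\times X_2(\ell^2)$ to $X(\ell^1)$ whenever the $\Phi^k$ satisfy these bounds uniformly and are supported where $|\zeta|\approx2^k$.
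\end{enumerate}
We did not need this criterion, but our decomposition proves it too. We have $\Pi_1=\T_{m\Phi}(F,g)$ with $\Phi=|\xi+\eta|^s|\xi|^{\nu-s}\sum_k(\chi_1\Psi)(2^{-k}\cdot)$, and similarly for $\Pi_2$, so (i) bounds these terms. Also $w_k=\T_{m\Phi^k}(\Delta_kF,\Delta_kg)$ with $\Phi^k=2^{k\nu}(\beta_3\Psi)(2^{-k}\cdot)$, so \eqref{diagonal}, (ii) and \eqref{LP} bound $\Pi_3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} C. Benea and C. Muscalu, \emph{Multiple vector-valued, mixed norm estimates for Littlewood--Paley square functions}, arXiv:1808.03248.

\bibitem{BZ} C. Benea and Y. Zhai, \emph{Multi-parameter flag Leibniz rules of arbitrary complexity in mixed-norm spaces}, arXiv:2107.01426.

\bibitem{BCP} A. Benedek, A. P. Calder\'on and R. Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 356--365.

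\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^p$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BL} J. Bourgain and D. Li, \emph{On an endpoint Kato--Ponce inequality}, Differential Integral Equations \textbf{27} (2014), 1037--1072.

\bibitem{CW} M. Christ and M. Weinstein, \emph{Dispersion of small amplitude solutions of the generalized Korteweg--de Vries equation}, J. Funct. Anal. \textbf{100} (1991), 87--109.

\bibitem{CV} W. S. Cohn and I. E. Verbitsky, \emph{Factorization of tent spaces and Hankel operators}, J. Funct. Anal. \textbf{175} (2000), 308--329.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

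\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{Fe} D. L. Fernandez, \emph{Vector-valued singular integral operators on $L^p$-spaces with mixed norms and applications}, Pacific J. Math. \textbf{129} (1987), 257--275.

\bibitem{FT} M. Fujita and N. Tomita, \emph{Weighted norm inequalities for multilinear Fourier multipliers}, Trans. Amer. Math. Soc. \textbf{364} (2012), 6335--6353.

\bibitem{Ga} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{GMT} L. Grafakos, A. Miyachi and N. Tomita, \emph{On multilinear Fourier multipliers of limited smoothness}, Canad. J. Math. \textbf{65} (2013), 299--330.

\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations \textbf{39} (2014), 1128--1157.

\bibitem{HN} E. Hale and V. Naibo, \emph{Fractional Leibniz rules in the setting of quasi-Banach function spaces}, J. Fourier Anal. Appl. \textbf{29} (2023).

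\bibitem{HTW} J. Hart, R. H. Torres and X. Wu, \emph{Smoothing properties of bilinear operators and Leibniz-type rules in Lebesgue and mixed Lebesgue spaces}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8581--8612. Theorem numbers refer to arXiv:1701.02631.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{Ku} D. S. Kurtz, \emph{Classical operators on mixed-normed spaces with product weights}, Rocky Mountain J. Math. \textbf{37} (2007), 269--283.

\bibitem{Ma} J. Marschall, \emph{Nonregular pseudo-differential operators}, Z. Anal. Anwendungen \textbf{15} (1996), 109--148.

\bibitem{MT} A. Miyachi and N. Tomita, \emph{Minimal smoothness conditions for bilinear Fourier multipliers}, Rev. Mat. Iberoam. \textbf{29} (2013), 495--530.

\bibitem{MS} C. Muscalu and W. Schlag, \emph{Classical and Multilinear Harmonic Analysis, Vol. II}, Cambridge University Press, 2013.

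\bibitem{NT} V. Naibo and A. Thomson, \emph{Coifman--Meyer multipliers: Leibniz-type rules and applications to scattering of solutions to PDEs}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5453--5481.

\bibitem{OW} S. Oh and X. Wu, \emph{On $L^1$ endpoint Kato--Ponce inequality}, Math. Res. Lett. \textbf{27} (2020), 1129--1163.

\bibitem{Pe} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{PS} D. Potapov and F. Sukochev, \emph{Operator-Lipschitz functions in Schatten--von Neumann classes}, Acta Math. \textbf{207} (2011), 375--389.

\bibitem{To} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. \textbf{259} (2010), 2028--2044.

\bibitem{TW} R. H. Torres and E. L. Ward, \emph{Leibniz's rule, sampling and wavelets on mixed Lebesgue spaces}, J. Fourier Anal. Appl. \textbf{21} (2015), 1053--1076.

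\bibitem{YLW} J. Yang, Z. Liu and X. Wu, \emph{Leibniz-type rules for bilinear and biparameter Fourier multiplier operators with applications}, Potential Anal. \textbf{55} (2021).

\end{thebibliography}

\end{document}
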